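# Existence, Thresholds and Static Patches of de Sitter Universes in Non-Hermitian Holography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anti-de Sitter (AdS) black holes with de Sitter (dS) interiors were recently found numerically in a non-Hermitian holographic model with quartic coupling $v$. We prove that they exist and are geodesically complete for every $0<v<1/6$, the full range in which the model has a dS vacuum. The proof covers every bulk dimension above two and a broad class of potentials. We then classify all planar interiors of the quartic model. Between the Kasner and dS phases there is always a third, critical interior whose volume oscillates forever, and we locate this threshold analytically as $v\to1/6$. Finally, we prove that the same model has spherical solutions that reproduce all of dS$_4$ outside two thin tubes, to any desired accuracy. In these solutions AdS boundary time is the time of a dS static patch.

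**Introduction.** When must an AdS black hole contain a dS universe, and how much of dS can it hold? Matter obeying the null energy condition strongly obstructs such geometries [1–3], although two-dimensional "centaurs" do join a static patch to an AdS boundary [4]. Non-Hermitian holography [5] violates this condition and allows bouncing interiors [6]. In this setting Areán, Das, Garcia-Fariña and Pedraza [7] found planar AdS$_4$ black holes whose interiors approach dS. Their solutions and phase diagram are numerical, and a static patch appears only at asymptotically late times behind the horizon.

The same field equations govern phantom scalars. There, regular black holes with dS interiors go back to Bronnikov and Fabris [8], who listed the possible regular asymptotics and expected such solutions for suitable potentials. Exact families are known, including planar black holes and AdS–dS wormholes [8,9]. They require special potentials, typically reconstructed from a chosen metric, and so do not decide what happens in a given model. Related AdS-to-dS flows have been announced in Ref. [10], which was not available to us.

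In this Letter we treat the problem analytically for a prescribed potential. Theorem 1 proves existence, with an explicit criterion. Theorems 2 and 3 classify the interiors of the model of Ref. [7], exhibit a type absent from its phase diagram, and locate the threshold. Theorem 4 places a static patch outside the horizon. Proofs are given in the End Matter and the Supplemental Material.

**Setup.** The model of Ref. [7] has potential $V=-2\phi\bar\phi-v(\phi\bar\phi)^2$, with $\phi=(1-\eta)\psi$ and $\bar\phi=(1+\eta)\psi$. For $|\eta|>1$ and vanishing gauge field, the real field $\chi=\sqrt{\eta^2-1}\,\psi$ is governed by

$$S=\int d^{d+1}x\sqrt{-g}\,\big[R+(\partial\chi)^2-U(\chi)\big],\tag{1}$$

with $d=3$ and

$$U=-6+2\chi^2-v\chi^4=6H^2-v(\chi^2-\chi_*^2)^2,\qquad \chi_*^2=\frac1v,\qquad H^2=\frac1{6v}-1 .\tag{2}$$

More generally, let $d\ge2$ and $\nu=d/(d-1)$. We call a real-analytic $U$ *admissible* if:

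- it has a nondegenerate minimum $U(0)=-d(d-1)$ and a nondegenerate maximum $U(\chi_*)=d(d-1)H^2>0$, with $U'>0$ on $(0,\chi_*)$;
- the components of $\{U<0\}$ and $\{U>0\}$ containing these two points are bounded and contain no other critical point.

We write $\chi_0$ for the zero of $U$ in $(0,\chi_*)$. The potential (2) is admissible exactly when $0<v<1/6$.

Let $\tau$ be proper time or distance from the horizon, with $\sigma=+1$ in the interior and $\sigma=-1$ in the exterior. The metric is

$$ds^2=\sigma\,(-d\tau^2+a^2dt^2)+r^2d\Sigma_k^2,\tag{3}$$

where $k=0$ for planar sections and $k=1$ for spheres. Define $H_t=\dot a/a$, $H_x=\dot r/r$, $K=H_t+(d-1)H_x$, and

$$W=\sigma U,\qquad E=W-\dot\chi^2,\qquad G=E-\sigma k(d-1)(d-2)/r^2 .$$

The field equations $R_{\mu\nu}=-\partial_\mu\chi\partial_\nu\chi+Ug_{\mu\nu}/(d-1)$ and $\Box\chi=-U'/2$ become

$$\begin{gathered}\dot H_t+KH_t=\frac{W}{d-1},\qquad \dot H_x+KH_x=\frac W{d-1}-\frac{\sigma k(d-2)}{r^2},\\ \ddot\chi+K\dot\chi=\tfrac12W',\qquad (d-1)H_x\big[(d-2)H_x+2H_t\big]=G .\end{gathered}\tag{4}$$

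They imply

$$\dot E=2K\dot\chi^2 .\tag{5}$$

A regular horizon is fixed by its scalar value $\chi_h$ and its radius $r_h$ (Appendix A). For $k=0$ we scale to $r_h=1$ and $a\simeq\tau$. Then $\chi_h$ is the only parameter, and it determines the ratio $\sqrt{\eta^2-1}\,M/T$ used in Ref. [7]. In terms of the volume element $w=ar^{d-1}$, Eqs. (4) give $w(H_t-H_x)=1$ and

$$\ddot w=\nu Ww,\qquad \dot w^2=1+\nu w^2E,\qquad K=\frac{\dot w}{w},\qquad H_x=\frac{\dot w-1}{d\,w}.\tag{6}$$

**Existence.** The planar exterior and interior obey the same equations, with opposite potentials. One attractor statement therefore controls both ends. It adapts the monotonicity arguments of Wald [11] and, for isotropic phantom cosmologies, Faraoni [12].

**Lemma.** *Let $k\in\{0,1\}$, and suppose $K,E,G>0$ at some $\tau_1$. Suppose also that the component of $\{W>0\}$ containing $\chi(\tau_1)$ is bounded, and that its only critical point is a nondegenerate maximum $\chi_m$. Then the solution extends to $\tau=\infty$ with $\inf_{\tau\ge\tau_1}K>0$. Moreover, $\chi\to\chi_m$ and $H_t,H_x\to\sqrt{W(\chi_m)/[d(d-1)]}$, exponentially fast.*

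We call such a region asymptotically dS if $\sigma=1$ and asymptotically AdS if $\sigma=-1$. In both cases $a/r$ has a positive limit, which gives the conformal boundaries of Ref. [7].

The key observation concerns a planar horizon placed at the zero of the potential. There $E=0$ on both sides, and Eq. (5) makes $E$ positive immediately on both sides. The exterior is captured by AdS and the interior by dS, with no further tuning.

**Theorem 1.** *Let $d\geq2$, let $U$ be admissible, and let $k=0$. Every $\chi_h\in[0,\chi_0]$ gives an asymptotically AdS exterior. Suppose in addition that, for some $\ell>0$,*

$$|U(\chi_h)|<\frac{g\,\ell}{2\sqrt{1+\nu\ell^2}},\qquad g\equiv\min_{[\chi_h,\chi_h+\ell]}U' .\tag{7}$$

*Then the interior is asymptotically dS with Hubble rate $H$ and has $\inf K>0$. The spacetime has a single horizon, and its Kruskal extension is geodesically complete.*

*Condition (7) always holds on an interval ending at $\chi_0$. The asymptotics and completeness persist under small changes of $\chi_h$, including to $\chi_h>\chi_0$, and for spherical horizons of sufficiently large radius.*

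For example, take the benchmark coupling $v=1/18$ of Ref. [7], where $\chi_0=(18-6\sqrt6)^{1/2}\approx1.82$. Choose $\ell=3/2$. Concavity gives $U'\ge5$ on $[3/2,10/3]$, and $|U(3/2)|=57/32<15/\sqrt{70}$. Hence every $\chi_h\in[3/2,\chi_0]$ has a dS interior.

**The three interiors.** We now specialize to the model (2), with $k=0$. The ansatz of Ref. [7] has $U(\chi_h)<0$, and by symmetry we may take $\chi_h\ge0$. If $\chi_h$ lies beyond the outer zero of $U$, then $E$ stays positive in the exterior and $\chi$ never reaches $0$. The range $[0,\chi_0]$ therefore contains all the real black holes of that ansatz.

Set $\omega=3H$. The fate of the interior is recorded by

$$\Gamma=e^{-\omega\tau}(\dot w+\omega w),\qquad \dot\Gamma=-\tfrac32\,v\,e^{-\omega\tau}w\,(\chi^2-\chi_*^2)^2\le0 .\tag{8}$$

Let $\Gamma_\infty$ be its limit at the future end of the interior.

**Theorem 2.** *For $0<v<1/6$, each $\chi_h\in[0,\chi_0]$ gives exactly one of the following interiors.*

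1. *De Sitter ($\Gamma_\infty>0$). The radius $r$ bounces once, the interior is asymptotically dS, and the spacetime is geodesically complete.*
2. *Kasner ($\Gamma_\infty<0$). The interior ends at finite $\tau$, with exponents $p_t=(1-2/\beta)/3$ and $p_x=(1+1/\beta)/3$ for some $0<\beta\le1$.*
3. *Critical ($\Gamma_\infty=0$). The interior extends to $\tau=\infty$. For $\tau\ge1$, the volume $w$ stays between two positive constants and $K$ changes sign infinitely often. Polynomial curvature invariants are bounded, but some null geodesics end at a tidal singularity.*

*All three occur for every $v$, and the first two are open conditions on $\chi_h$. If $\chi_c$ is the largest critical value, all of $(\chi_c,\chi_0]$ is dS. The number of sign changes of $K$ diverges as $\chi_h\downarrow\chi_c$.*

Thus a dS universe can be born after arbitrarily many cycles of expansion and contraction of the volume. Volume oscillations have also been seen in phantom Bianchi IX models [13]. Here they occur with flat spatial sections and are forced by the presence of both phases.

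The threshold can be computed when the dS curvature is small.

**Theorem 3.** *As $v\uparrow1/6$, so that $H\to0$,*

$$\chi_*-\chi_c=\sqrt{\pi H}\,\big[1+o(1)\big].\tag{9}$$

Since $\chi_*-\chi_0=O(H)$, the dS window has width $\simeq\sqrt{\pi H}$. In this limit the oscillating scalar behaves as dust [14], here of negative density. With $\lambda=(\chi_*-\chi_h)^2/(\pi H)$, the proof gives

$$\omega w\;\longrightarrow\;\sinh\omega\tau-\lambda(\cosh\omega\tau-1),\tag{10}$$

which recollapses exactly when $\lambda>1$.

**The static patch.** In the solutions above, $\partial_t$ is spacelike in the dS region, so no static-patch observer uses the boundary clock. Spherical horizons remove this limitation.

**Theorem 4.** *For every $0<v<1/6$ and all small $\epsilon>0$, the model (2) has a smooth, geodesically complete, spherically symmetric solution with a single horizon, a static asymptotically AdS exterior, and an asymptotically dS interior. Each exterior contains a throat of radius at most $\epsilon$.*

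*As $\epsilon\to0$, $(\chi_h,r_h)\to(\chi_*,1/H)$. The part of the Kruskal extension between the two throats converges, smoothly on compact sets, to global dS$_4$ with the worldlines of its two poles removed.*

Each pole of dS thus opens onto an AdS boundary through a small Ellis–Bronnikov wormhole [15]. The Killing vector that generates boundary time also generates static-patch time, up to normalization. The horizon area tends to the Gibbons–Hawking value $4\pi/H^2$. The only model-dependent inequality needed is

$$\chi_*+\chi_0>\sqrt2\,\pi,\tag{11}$$

where $\sqrt2\,\pi$ is the smallest field excursion across such a wormhole. The quartic model satisfies it for every $0<v<1/6$.

**Holographic signatures.** These results bear on two of the probes studied in Ref. [7].

*Holographic complexity.—* Ref. [7] found a gap $K_{\rm c}=\min|K|>0$ numerically on the branch of lower free energy. This gap excludes stationary maximal slices and underlies the hyperfast growth of the volume. Theorem 1 proves the gap whenever (7) holds. Theorem 2 shows that it is not a general property of dS interiors. For every $v$, the dS interiors near $\chi_c$ have $K_{\rm c}=0$, and each local maximum of $w$ is a stationary maximal slice.

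*Quantum chaos.—* A horizon shockwave obeys $(-\nabla^2_{\Sigma}+\mu^2)\alpha\propto\delta^{(2)}$ [7,16]. For $d=3$, in the coordinates of Appendix A,

$$\mu^2=r\,\partial_\rho r\,\partial_\rho A\,\big|_{\rho=0}=k-\tfrac12r_h^2\,U(\chi_h).\tag{12}$$

For planar horizons $v_B^2=(2\pi T)^2/\mu^2$. The solutions of Theorem 1 with $\chi_h>\chi_0$ therefore have an imaginary butterfly velocity. For those of Theorem 4, $\mu^2\to-2$, which reproduces the dS operator $\nabla^2_{S^2}+2$ of Ref. [17]. In Ref. [7] this operator belongs to an observer's horizon whose generator differs from boundary time. Here it arises on the horizon generated by boundary time itself.

**Discussion.** For the action (1), an AdS minimum adjacent to a dS maximum of an admissible potential is enough to produce a nonsingular black hole with a dS interior. In the quartic model, the possible planar interiors are now classified, and the same theory contains a static patch causally connected to an AdS boundary.

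Several questions remain open. We have not shown that the critical value of $\chi_h$ is unique, or that the critical interior becomes exactly periodic. Our theorems concern classical existence and do not establish stability or thermodynamic dominance. The charged model has a known unstable mode [5,6]. Ellis–Bronnikov throats are also unstable [18], and we expect the solutions of Theorem 4 to inherit this. Their throats must in any case be large in Planck units. Finding a boundary coupling that stabilizes them is a natural next step for static-patch holography.

## End Matter

*Appendix A: Horizon data and completeness.—* The coordinate $d\rho=-\sigma a\,d\tau$ covers both sides of the horizon $\rho=0$. With $A=-\sigma a^2$, the metric is $-A\,dt^2+d\rho^2/A+r^2d\Sigma_k^2$, and

$$(d-1)\,r_{\rho\rho}=r\chi_\rho^2,\qquad (r^{d-1}A_\rho)_\rho=-\frac{2r^{d-1}U}{d-1},\qquad (r^{d-1}A\chi_\rho)_\rho=-\tfrac12r^{d-1}U' .\tag{A1}$$

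At $\rho=0$ we impose $A=0$, $A_\rho=2$, $r=r_h$ and $\chi=\chi_h$. We also impose the constraint

$$(d-1)A_\rho\, r_\rho/r=k(d-1)(d-2)/r^2-U,$$

which the Bianchi identity propagates. Writing $A=\rho\hat A$, the last of Eqs. (A1) reads

$$\chi_\rho=-\frac1{2r^{d-1}\hat A}\int_0^1(r^{d-1}U')(u\rho)\,du .$$

Integrating the three equations then gives a contraction for $(r,\hat A,\chi)$ on a small complex disc. Its fixed point is the unique regular solution. It is analytic in $\rho$, in $\chi_h$, in the couplings and, after scaling $r$ by $r_h$, in $k/r_h^2$.

Suppose now that the exterior is asymptotically AdS and the interior asymptotically dS. Then $\rho$ covers $\mathbb R$, $A$ has a single simple zero, $|A|\le C(1+\rho^2)$ and $\inf r>0$. A geodesic with affine parameter $\xi$, energy $e$, transverse momentum $q$ and squared norm $-\delta$ satisfies

$$\rho_\xi^2=e^2-AQ,\qquad \rho_{\xi\xi}=-\tfrac12(AQ)_\rho,\qquad Q=q^2/r^2+\delta .$$

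Hence $\rho(\xi)$ is smooth for all real $\xi$, and the transverse speed is bounded. The two Eddington–Finkelstein times have derivatives $(e\pm\rho_\xi)/A=Q/(e\mp\rho_\xi)$. If $e\neq0$, one of them is regular at each horizon crossing.

If $e=0$, there are two possibilities. The geodesic may lie in the horizon, where the Kruskal coordinate is affine. Otherwise it lies in a surface of constant $t$ through the bifurcation surface, with $|\tau_\xi|$ bounded. In every case the geodesic is complete.

*Appendix B: Proof of the Lemma.—* Put $Y=(d-2)H_x+2H_t$. Then

$$G=(d-1)H_xY,\qquad 2K=dH_x+Y,\qquad K^2=\nu G+(H_t-H_x)^2 .\tag{B1}$$

While $K,G>0$, both $H_x$ and $Y$ are positive, so $r$ and $E$ are nondecreasing. For $\sigma=1$ this makes $G$ nondecreasing, and for $\sigma=-1$ we have $G\ge E$. Thus $G\ge c\equiv\min\{E(\tau_1),G(\tau_1)\}$ and $K\ge\sqrt{\nu c}$, so these conditions persist.

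Since $W(\chi)\ge E\ge E(\tau_1)$, the field stays in a compact part of its component, and $\dot\chi$ is bounded. The equation

$$\dot K+K^2=\nu W-\sigma k(d-1)(d-2)/r^2$$

bounds $K$ from above. By (B1), $H_x$ and $Y$ are then bounded above and away from zero. The solution is therefore global, and $r$ grows exponentially. The shear $D=H_t-H_x$ obeys $\dot D+KD=\sigma k(d-2)/r^2$, so it decays exponentially.

Because $E$ is bounded, Eq. (5) gives $\int\dot\chi^2d\tau<\infty$. All derivatives of $\chi$ are bounded by the field equations, so $\dot\chi\to0$ and $\ddot\chi\to0$. Hence $W'(\chi)\to0$, $\chi\to\chi_m$ and $K^2\to\nu W(\chi_m)$.

The difference $\chi-\chi_m$ now solves a linear oscillator equation whose friction and spring coefficients tend to the positive constants $\sqrt{\nu W(\chi_m)}$ and $-W''(\chi_m)/2$. It therefore decays exponentially, and (B1) gives the stated limits of $H_t$ and $H_x$. ∎

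*Appendix C: Proof of Theorem 1.—* Write $U_h=U(\chi_h)$. If $\chi_h<\chi_0$, the exterior starts with $E=-U_h>0$ and $K>0$, and the Lemma applies. If $\chi_h=\chi_0$, then $\dot\chi\simeq\sigma U'(\chi_0)\tau/4\neq0$. By Eq. (5), the Lemma applies on both sides at small $\tau$.

It remains to treat the interior when $U_h<0$ and (7) holds. Let $y=\chi-\chi_h$, and let $(0,\tau_1)$ be the maximal interval on which $\dot w>0$, $E<0$ and $0<y<\ell$. There $\dot w<1$ by (6), so $d\tau\ge dw$. Therefore

$$w\dot\chi=\tfrac12\int_0^\tau wU'd\tau\ge\frac{gw^2}4,\qquad y\ge\frac{gw^2}8,\qquad U\ge U_h+\frac{g^2w^2}8 .\tag{C1}$$

Integrating $d(\dot w^2)/dw=2\nu Uw$ and minimizing over $w$ gives

$$\dot w^2\ge1+\nu U_hw^2+\frac{\nu g^2w^4}{16}\ge1-\frac{4\nu U_h^2}{g^2}\equiv b^2 .$$

Condition (7) implies $b^2>(1+\nu\ell^2)^{-1}$. From (5) and (C1), $\dot E=2\dot w\dot\chi^2/w\ge gb\dot\chi/2$, so $E\ge U_h+gby/2$. Since $E<0$,

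$$y<\frac{2|U_h|}{gb}<\ell .$$

The bounds $w\ge b\tau$ and $y\ge gw^2/8$ show that $\tau_1$ is finite. All variables are regular at $\tau_1$, and the conditions on $\dot w$ and $y$ still hold there. Hence $E(\tau_1)=0$, with $\dot\chi>0$ and $\chi\in[\chi_0,\chi_*)$. Just after $\tau_1$ the Lemma applies. As $K>0$ throughout, $\inf K>0$. Completeness follows from Appendix A.

Finally, the hypotheses of the Lemma are open conditions at finite $\tau$. They survive small changes of $\chi_h$ and of $k/r_h^2$. ∎

## Supplemental Material

Sections I, II and III prove Theorems 2, 3 and 4. Throughout, $d=3$, $\nu=3/2$, $U$ is given by (2), and $\omega^2=\nu\max U$. The letter $C$ denotes constants that may change from line to line.

### I. Classification of planar interiors

#### A. De Sitter and Kasner interiors

The value $\chi_h=\chi_0$ is covered by Theorem 1, so assume $E(0)<0$. Let $(0,\tau_+)$ be the maximal interval of existence with $w>0$.

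Suppose $E$ has a first zero. There $\dot w=\pm1$ by (6). The value $-1$ is impossible, because $E$ would be nonincreasing just before that point. Hence $\dot w=1$. By analyticity $\dot\chi$ does not vanish on an interval, so $E$ becomes positive.

Each component of $\{U>0\}$ has a single critical point, so the Lemma gives a dS interior with $\chi\to\pm\chi_*$. By (6), $H_x$ changes sign exactly once. Since $K\to\omega$ exponentially, $\Gamma_\infty=\lim2\omega we^{-\omega\tau}>0$.

Otherwise $E<0$ for all $\tau<\tau_+$, and (6) gives

$$|\dot w|<1,\qquad 0<\dot\chi^2-U\le\frac1{\nu w^2}.\tag{S1}$$

Suppose $\tau_+<\infty$. The Lipschitz function $w$ has a limit at $\tau_+$. This limit is zero, since otherwise (S1) would bound all variables and the solution would extend. By monotonicity of $\Gamma$, $\dot w\to-\beta$ for some $\beta\in[0,1]$. If $\beta=0$, then $\Gamma\ge0$ throughout, so $\dot w\ge-\omega w$ and $w$ cannot vanish in finite time. Thus $\beta>0$ and $\Gamma_\infty<0$.

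With $\theta=\tau_+-\tau$, Eq. (S1) gives $\dot\chi=O(1/\theta)$ and $\chi=O(|\log\theta|)$. Both $\ddot w=\nu Uw$ and $(w\dot\chi)^{\textstyle\cdot}=wU'/2$ are then $O(\theta\log^4\theta)$. So $w\dot\chi$ converges, and (6) gives $H_x=-p_x/\theta$ and $H_t=-p_t/\theta$ up to integrable errors. This is the stated Kasner behavior.

#### B. Critical interiors

The remaining case is (S1) with $\tau_+=\infty$. Then $w\le\tau$, so $\Gamma_\infty=0$. Hence $\Gamma\ge0$, which means $K\ge-\omega$. Moreover,

$$\dot K=\nu U-K^2=\nu\dot\chi^2-w^{-2}.\tag{S2}$$

The first form gives $\dot K\le\omega^2-K^2$. So $K$ is bounded for $\tau\ge1$.

*The volume is bounded below.* Let $I\subset[1,\infty)$ be any interval of unit length. On $I$, $w$ varies by a bounded factor. Integrating (S2) gives $\int_IU\ge-C$, and hence $\int_I\chi^4\le C$.

Let $\varphi\ge0$ be a translate of a fixed smooth bump function, supported in $I$. Multiplying $(w\dot\chi)^{\textstyle\cdot}=wU'/2$ by $\varphi\chi$ and integrating by parts gives

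$$\int\varphi\,w\dot\chi^2=\frac12\int w\big[\chi^2(\ddot\varphi+K\dot\varphi)-\varphi\chi U'\big]\le C\max_Iw .$$

Therefore $\int\varphi\dot\chi^2\le C$. The second form of (S2) then gives

$$\int\varphi\,w^{-2}=\int(\nu\varphi\dot\chi^2+\dot\varphi K)\le C .$$

The constants do not depend on $I$, so $w$ is bounded away from zero.

*The volume is bounded above and oscillates.* Put $u=1/w$. By (S1), the variables $(\chi,\dot\chi,K,u)$ are now bounded. They obey the autonomous system

$$\ddot\chi=\tfrac12U'-K\dot\chi,\qquad \dot K=\nu U-K^2,\qquad \dot u=-Ku .$$

The future limit set $\Omega$ of the orbit is nonempty, compact and invariant, and $|K|\le u$ on it.

No orbit in $\Omega$ has $K\equiv0$. Such an orbit would have $U(\chi)\equiv0$, hence constant $\chi$ and $U'(\chi)=0$, whereas the zeros of $U$ are simple.

A point of $\Omega$ with $u=0$ would lie on an orbit with $u\equiv0$, and so with $K\equiv0$. Thus $w$ is bounded above. If $K$ eventually kept one sign, $u$ would converge to a positive constant and $K$ would vanish on $\Omega$. Thus $K$ changes sign infinitely often.

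*Curvature.* In the comoving orthonormal frame, the Riemann tensor and its covariant derivatives are polynomials in $(\chi,\dot\chi,K,u)$. All polynomial invariants are therefore bounded.

However, $H_x=(K-u)/3$, so $r$ decays exponentially. A null geodesic with purely transverse momentum $q$ has $\tau_\xi=q/r$, and hence finite affine length. Its tangent $n^\mu$ satisfies $R_{\mu\nu}n^\mu n^\nu=-q^2\dot\chi^2/r^2$. This is unbounded, because $\dot\chi\to0$ would force $K\to-\infty$ by (S2).

#### C. All three types occur

The interior is dS if and only if $\dot w>1$ at some time. It is Kasner if and only if $\Gamma<0$ at some time. Both conditions are open in $\chi_h$.

The value $\chi_0$ is dS. The value $0$ gives Schwarzschild–AdS, with $w=\frac13\sin3\tau$, and is Kasner. Since $[0,\chi_0]$ is connected, the critical set is nonempty and closed. By connectedness again, $(\chi_c,\chi_0]$ is entirely dS. Any finite number of the sign changes of $K$ at $\chi_c$ persist for nearby $\chi_h$. ∎

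### II. The threshold at small Hubble rate

#### A. An adiabatic invariant

In this section let $y=\chi_*-\chi$ and $\Phi(y)=6H^2-U=4y^2[1-y/(2\chi_*)]^2$. The interior equations are

$$\ddot y+K\dot y=-\tfrac12\Phi',\qquad \ddot w=\omega^2w-\nu\Phi w .\tag{S3}$$

Take any sequence with $H\to0$ and $y_h^2/(\pi H)\to\lambda\in[0,\infty)$. Set $x=\omega\tau$, $X=\omega w$ and

$$X_0(x)=\sinh x-\lambda(\cosh x-1).$$

Fix $x_1$ such that $X_0>0$ on $(0,x_1]$. We claim that $X\to X_0$ in $C^1[0,x_1]$.

Define $\mathcal E=\dot y^2+\Phi$, $\mathcal J=w(\mathcal E+Ky\dot y)$ and $\Psi=\Phi-y\Phi'/2=O(|y|^3)$. Equations (S3) give the exact identities

$$\dot{\mathcal J}=\dot w\,\Psi+w\dot Ky\dot y,\qquad (wy\dot y)^{\textstyle\cdot}=w\mathcal E-2w\Phi+w\Psi .\tag{S4}$$

On bounded intervals of $\tau$, smooth dependence on parameters gives $w\to\tau$ and $y/y_h\to J_0(2\tau)$, together with derivatives. The Bessel asymptotics then give, at any fixed large $\tau_0$,

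$$\mathcal J/y_h^2=4/\pi+O(1/\tau_0)+o(1).\tag{S5}$$

Here $o(1)$ refers to $H\to0$ at fixed $\tau_0$.

#### B. Control on the Hubble time scale

Choose $c,B>0$ such that $X_0\ge2cx$ and $|X_0'|\le B/2$ on $[0,x_1]$. Consider the maximal subinterval of $[\tau_0,x_1/\omega]$, starting at $\tau_0$, on which

$$w\ge c\tau,\qquad|\dot w|\le B,\qquad w(\dot y^2+y^2)\le2y_h^2 .\tag{S6}$$

There $|K|\le C/\tau$, $y^2\le CH/\tau$ and $H\le C/\tau$, with $C$ independent of $\tau_0$ and $H$. Hence $|\dot K|=|\omega^2-\nu\Phi-K^2|\le C/\tau^2$, and

$$|\dot{\mathcal J}|\le Cy_h^2\big(H^{1/2}\tau^{-3/2}+\tau^{-2}\big).$$

So (S5) holds on the whole subinterval. It also holds with $w\mathcal E$ in place of $\mathcal J$, since the two differ by $O(y_h^2/\tau)$. Because $4/\pi<2$ and $\Phi\ge y^2$ for small $y$, the third bound in (S6) is strictly improved when $\tau_0$ is large and $H$ is small.

Now integrate the second identity in (S4). The boundary term is $O(H)$, and $\int w\Psi\,d\tau=O(H^{1/2})$. Thus

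$$\nu\int_0^\tau w\Phi\,d\tau=\frac{3y_h^2}{\pi}\,\tau+O(1/\tau_0)+o(1)=\lambda x+O(1/\tau_0)+o(1).$$

The volume equation becomes

$$X'=1+\int_0^xX\,dx-\lambda x+O(1/\tau_0)+o(1).$$

The function $X_0$ solves this equation without the error terms. Grönwall's inequality gives

$$|X'-X_0'|+|X-X_0|/x\le C/\tau_0+o(1).$$

This strictly improves the first two bounds in (S6), so the subinterval extends to $x_1/\omega$. Letting $H\to0$ and then $\tau_0\to\infty$ proves the claim, and with it Eq. (10).

If $\lambda<1$, then $X_0>0$ for all $x>0$, and $X_0'>1$ at large $x$. So $\dot w=X'$ exceeds $1$ for small $H$, and the interior is dS.

If $\lambda>1$, choose $x_1$ with

$$\frac{\lambda}{\lambda-1}<e^{x_1}<\frac{\lambda+1}{\lambda-1}.$$

Then $X_0>0$ on $(0,x_1]$, while $X_0'+X_0=\lambda-(\lambda-1)e^{x_1}<0$ at $x_1$. So $\Gamma$ becomes negative, and the interior is Kasner.

The sequence was arbitrary. For each $\delta>0$ and all small $H$, every $\chi_h\le\chi_0$ with $y_h^2\le(1-\delta)\pi H$ is therefore dS, while $y_h^2=(1+\delta)\pi H$ is Kasner. By Theorem 2, $\chi_c$ lies between these values. ∎

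### III. Solutions containing the static patch

The strategy is to integrate outward from a small throat in both directions. One parameter is then adjusted so that one side ends on a regular horizon.

#### A. The throat

In the static region with $k=1$, define $ds=d\tau/r$, $h=rH_t$, $p=r\dot\chi$ and $N=\dot r+h$. Equations (4) become

$$\begin{gathered}r_s=(N-h)r,\qquad\chi_s=p,\qquad N_s=1-N^2-r^2U,\\ h_s=-Nh-\tfrac12r^2U,\qquad p_s=-Np-\tfrac12r^2U',\end{gathered}\tag{S7}$$

with the preserved constraint

$$N^2=1+h^2-\tfrac12p^2-\tfrac12r^2U .\tag{S8}$$

The system is smooth at $r=0$ and invariant under $(s,N,h,p)\to-(s,N,h,p)$.

With $z=\sqrt{1-6v}$, we have

$$\frac{\chi_*+\chi_0}{\sqrt6}=\frac1{\sqrt{1-z^2}}+\frac1{\sqrt{1+z}}\ge2-\frac z2+\frac{z^2}2\ge\frac{15}8>\frac\pi{\sqrt3},$$

which is Eq. (11). We may therefore fix $p_0>\sqrt2$ with $|\chi_*-\pi p_0|<\chi_0$.

For $\chi_+$ near $\chi_*$, impose at $s=0$

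$$r=\epsilon,\qquad N=0,\qquad p=p_0,\qquad\chi=\chi_+-\pi p_0/2,$$

with $h>0$ determined by (S8). At $\epsilon=0$ the solution is the Ellis–Bronnikov wormhole in scale-free variables,

$$N=\tanh s,\qquad (h,p)=(h_0,p_0)\,\mathrm{sech}\,s,\qquad h_0^2=p_0^2/2-1 .\tag{S9}$$

Along it, $\chi\to\chi_+$ as $s\to\infty$, and $\chi\to\chi_-\equiv\chi_+-\pi p_0$ as $s\to-\infty$.

#### B. Leaving the throat

The points $(r,\chi,h,p,N)=(0,c,0,0,1)$ are equilibria of (S7), with eigenvalues $1,0,-1,-1,-2$. By the strong unstable manifold theorem [19], the solutions that approach such a point exponentially as $s\to-\infty$ form a unique curve, which depends smoothly on $c$.

Its branch with $r>0$ is the solution $\mathcal S(c)$ with a regular center at which $\chi=c$. In particular, $\mathcal S(\chi_*)$ is the dS static patch.

Fix a small $r_1>0$. We claim that, as $\epsilon\to0$, the data at $r=r_1$ on the side $s>0$ converge to those of $\mathcal S(\chi_+)$, locally uniformly in $\chi_+$.

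Put $m=|h|+|p|$, and let $\delta>0$ be small. By (S9) and continuous dependence, there is an $s_0$ at which

$$N>0,\qquad r=O(\epsilon),\qquad m+|\chi-\chi_+|\le\delta$$

for all small $\epsilon$. While $m$ is small, $r\le r_1$ and $|\chi-\chi_+|\le1$, Eq. (S8) keeps $N$ and $N-h$ in $[1/2,2]$. Then $r_s\ge r/2$ and $m_s\le-m/2+Cr^2$, so

$$m\le\delta e^{-(s-s_0)/2}+Cr^2,\qquad|\chi-\chi_+|\le3\delta+Cr^2,$$

with $C$ independent of $\delta$ and $\epsilon$. These bounds preserve the assumptions until $r$ reaches $r_1$.

Take any sequence with $\epsilon\to0$ along which $\chi_+$ and the data at $r_1$ converge. With $r$ as the independent variable, the solutions converge on compact subsets of $(0,r_1]$. Since $\delta$ was arbitrary, the limit satisfies $m+|\chi-\chi_+|\le Cr^2$. It thus approaches the equilibrium exponentially as $s\to-\infty$, and must be $\mathcal S(\chi_+)$. This proves the claim. By reflection, the side $s<0$ converges in the same way to $\mathcal S(\chi_-)$.

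#### C. The horizon and the two ends

Use $(\chi,\dot\chi,\dot r)$ as coordinates on the section $r=r_1$. The constraint fixes $H_t$, and the normalization of $a$ is a rescaling of $t$.

Regular horizons with $(\chi_h,r_h)$ near $(\chi_*,1/H)$, continued into the static region, trace out a two-parameter set $\mathcal H$ in this section. The solutions $\mathcal S(c)$ trace out a curve. Both pass through the dS point, where the three tangent vectors are as follows.

- Varying $r_h$ gives Schwarzschild–dS, with $\dot r^2=1-H^2r^2-r_h(1-H^2r_h^2)/r$. This has $\delta\chi=\delta\dot\chi=0$ and $\delta\dot r\ne0$.
- Varying $\chi_h$ gives a nonzero scalar mode that is regular at the horizon.
- Varying $c$ gives a nonzero scalar mode that is regular at the center.

Because $U''(\chi_*)=-8$, both modes solve

$$\partial_r\big[r^2(1-H^2r^2)\,\partial_rf\big]=4r^2f .$$

A solution regular at both ends would satisfy

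$$\int_0^{1/H}r^2\big[(1-H^2r^2)(\partial_rf)^2+4f^2\big]dr=0,$$

and so would vanish. The two modes therefore have a nonzero Wronskian, and the three tangent vectors are independent. Hence $\mathcal H$ is locally the zero set of a smooth function $F$, and $F(\mathcal S(c))$ changes sign at $c=\chi_*$.

By Sec. III B, for small $\epsilon$ the value of $F$ on the throat solution also changes sign as $\chi_+$ crosses any fixed small interval around $\chi_*$. The intermediate value theorem gives $\chi_+(\epsilon)\to\chi_*$ for which $F=0$. This solution reaches a regular horizon, with $(\chi_h,r_h)\to(\chi_*,1/H)$. Convergence to dS on compact sets follows from continuous dependence on the horizon data.

Just inside the horizon, $K>0$, $E\simeq6H^2$ and $G\simeq4H^2$. The Lemma makes the interior asymptotically dS.

On the other side of the throat, $\chi_-\to\chi_*-\pi p_0\in(-\chi_0,\chi_0)$. Orient $\tau$ away from the throat. For small $r_1$ and $\epsilon$, we have at $r=r_1$

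$$G>E=-U-p^2/r^2>0,\qquad K=(2N-h)/r>0,$$

because $p=O(r^2)$ on $\mathcal S(\chi_-)$. The Lemma makes this end asymptotically AdS.

Finally, $(\log a)_s=h$ is finite along the static region, so there is no other horizon. Appendix A gives geodesic completeness. ∎
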